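# Pass-Through and the Optimality of Capacity Floors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regulator can restrict the capacity of a monopolist with a private cost, but can neither prescribe output nor pay transfers. Zou (2026) showed that a capacity floor with full participation is optimal if consumer surplus is concave and the cost density falls slowly enough. We replace this sufficient condition by a necessary and sufficient one. Let $\alpha$ be the welfare weight on profit and $\rho$ the pass-through rate, and let $\delta\ge0$ bound the density's rate of decline, scaled by marginal consumer surplus. For each demand function, a floor is optimal for all such densities and all capacity costs if and only if $\delta+2(1-\rho)_+\le\alpha$. In that case no type needs to be excluded. Zou's hypotheses lie in the corner $\rho\ge1$, $\delta=\alpha$. For a total-surplus objective and nondecreasing densities, the exact requirement is convex demand. We also give an exact test for an individual economy with concave consumer surplus and a monotone hazard rate, and show that no test of this kind is valid in general.

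**Keywords:** monopoly regulation, capacity floor, pass-through, delegation, exclusion

**JEL Classification Codes:** D82, L43, L51

## 1. Introduction

A minimum capacity is the simplest rule available to a regulator who can verify investment but cannot contract on production. The regulator could instead permit several separate ranges of capacity, or set the minimum high enough to drive out inefficient firms. In which markets is nothing lost by using the simple rule?

Zou (2026) introduced this problem. His main theorem shows that a floor with full participation is optimal under two hypotheses: consumer surplus is concave in output, and the cost density does not fall too fast. The first is restrictive. It says that a monopolist passes at least 100 percent of a cost increase through to price, which excludes linear demand and every other strictly log-concave demand. The theorem leaves open whether either hypothesis is needed.

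Our main result answers this question for each demand function (Theorem 1). A floor is guaranteed to be optimal exactly when
$$\delta+2(1-\rho)_+\le\alpha ,$$
where $\rho$ is pass-through, $\delta\ge0$ limits the decline of the density, and $\alpha$ is the weight on profit. The same inequality guarantees full participation. Pass-through can therefore be as low as $1-\alpha/2$, and no lower. The result contains Zou's theorem and drops its restriction to piecewise smooth mechanisms.

Our second result concerns an individual economy. If consumer surplus is concave and the hazard rate of cost is nondecreasing, a full-participation floor is optimal exactly when it passes a two-parameter family of comparisons, each with a menu that has at most two gaps (Theorem 2). Without the hazard-rate condition, no bound on the number of gaps is enough (Proposition 2).

The extensions show that, among demands with concave consumer surplus, only exponential demand makes a floor optimal for all log-concave densities and all capacity costs. They also give the exact density bound for linear demand at every welfare weight, and an example in which a lottery beats the best deterministic mechanism.

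**Related Literature.** We draw on two lines of work.

*Regulation without Transfers.* The model is Zou's (2026) capacity version of Baron and Myerson (1982). Comparing mechanisms at a fixed rent for the marginal type is also his idea. When output is contractible, Amador and Bagwell (2022) give sufficient conditions for a price cap to be optimal. For nondecreasing densities they require a relative-concavity index of at least one half, which is $\rho\ge1-\alpha/2$ in our notation. That threshold is thus due to them as a sufficient condition for output regulation. Their no-exclusion result assumes concave consumer surplus. We show that the threshold survives when capacity can stand idle, that it also rules out exclusion in this model, and that it is necessary. On pass-through as a measure of demand curvature, see Weyl and Fabinger (2013).

*Delegation and Persuasion.* Evaluating a menu by opening and closing gaps follows Melumad and Shibano (1991) and Alonso and Matouschek (2008). Describing a gap by its indifferent type underlies the equivalence between delegation and persuasion in Kolotilin and Zapechelnyuk (2025). They obtain a price cap for linear demand and unimodal densities. The positive half of our Proposition 3 adapts the logic of upper censorship (Kolotilin, Mylovanov, and Zapechelnyuk, 2022) to idle capacity. That lotteries can improve on deterministic delegation is known from Kováč and Mylovanov (2009) and Kartik, Kleiner, and Van Weelden (2021). Here they can do so under the hypotheses of our main theorem, so we do not use the multiplier methods of Amador and Bagwell (2013) and Zou (2026).

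**Organization.** Sections 2 and 3 set out the model and the welfare effect of a gap. Section 4 contains the main results, Section 5 the extensions, and Section 6 the remaining questions. The appendix contains the proofs.

## 2. Environment

Inverse demand is $P(q)$ on $(0,q_{\max}]$, with $q_{\max}<\infty$. Revenue is $R(q)=qP(q)$ and consumer surplus is $S(q)=\int_0^qP-R(q)$. The firm privately observes its marginal cost $\theta\in\Theta=[\underline\theta,\bar\theta]\subset\mathbb R_+$, which has distribution $F$ and density $f$. It installs capacity $k$ at cost $c(k)$ and then produces at most $k$. We keep Zou's assumptions.

**Assumption 1.**

1. $P$ is $C^2$ on $(0,q_{\max})$, with $P'<0$ and $R''<0$. Both $R$ and $S$ are finite and continuous on $[0,q_{\max}]$ and vanish at zero.
2. $c$ is $C^2$ on $\mathbb R_+$, with $c(0)=0$, $c'(0)\ge0$, and $c''>0$ on $(0,\infty)$.
3. $R'(0+)>\bar\theta+c'(0)$ and $R'(q_{\max}-)<\underline\theta$.
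4. $f$ is positive and absolutely continuous on $\Theta$.

An *economy* is a set of primitives satisfying Assumption 1. We set $f=0$ outside $\Theta$ and write
$$s=S'=-qP',\qquad b=R'=P-s,\qquad a=b-c',$$
with $a(0):=a(0+)\le\infty$. An unregulated firm installs $q^{LF}(\theta)=a^{-1}(\theta)$. A firm with ample capacity produces $q^c(\theta)=b^{-1}(\theta)$. Put $\hat q=q^{LF}(\bar\theta)$ and $q^+=q^c(\underline\theta)$.

The *pass-through rate* $\rho=P'/R''>0$ is the derivative of the monopoly price with respect to marginal cost. Differentiation gives
$$s'=(1-\rho)(-b'),\qquad (qs)'=-qb'>0. \tag{1}$$
Consumer surplus is concave exactly when $\rho\ge1$, and $P$ is convex exactly when $\rho\ge\frac12$.

Given capacity $k$, profit and welfare are
$$\pi(k,\theta)=\int_0^k\big[(b(v)-\theta)_+-c'(v)\big]dv,\qquad w(k,\theta)=S(\min\{k,q^c(\theta)\})+\alpha\pi(k,\theta).$$
Here $\alpha\in[0,1]$, and $b=-\infty$ beyond $q_{\max}$. The first formula defines $\pi$ for every real $\theta$. Profit is strictly concave in $k$.

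**Regulator's Problem.** A *mechanism* is any function $k:\Theta\to\mathbb R_+$ such that
$$\pi(k(\theta),\theta)\ge\max\{0,\pi(k(\theta'),\theta)\}\quad\text{for all }\theta,\theta'\in\Theta.$$
The regulator maximizes $\int w(k(\theta),\theta)\,dF$.

Mechanisms are exactly the best responses to *menus*, that is, closed sets $\mathcal K\subset\mathbb R_+$ containing $0$. To obtain a menu from a mechanism, close its range and add $0$. We may assume that every menu contains all capacities that are unprofitable for type $\underline\theta$. The complement of a menu is then a countable union of disjoint bounded open intervals, its *gaps*.

The *floor* $K$ is the menu $\{0\}\cup[K,\infty)$. It has *full participation* if $\pi(K,\bar\theta)\ge0$.

## 3. Preliminary Analysis

Let $J(\mathcal K)$ be expected welfare. The value of the gap $(x,y)$ and the value of the floor $K$ are
$$\Gamma(x,y)=J(\mathbb R_+\setminus(x,y))-J(\mathbb R_+),\qquad G(K)=\Gamma(0,K).$$

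**Lemma 1.** *Welfare does not depend on how the firm breaks ties. If $\mathcal K$ has gaps $(x_i,y_i)$, then $J(\mathcal K)=J(\mathbb R_+)+\sum_i\Gamma(x_i,y_i)$.*

For $0\le x<y\le q^+$, let $t=t(x,y)\in\mathbb R$ be the cost at which the firm is indifferent between $x$ and $y$:
$$\int_x^y(b(v)-t)_+\,dv=c(y)-c(x). \tag{2}$$
Strict concavity of profit gives $a(y)<t<a(x)$. Let $z\in(x,y]$ be the output of type $t$ at capacity $y$. Thus $z=y$ if $t\le b(y)$, and $b(z)=t$ otherwise. Define
$$\bar s=\frac{S(z)-S(x)}{z-x},\qquad \omega(u)=\min\{u,b(y)\}-a(y),\qquad L=\omega(t)>0 .$$
For $u>a(y)$, the number $\omega(u)$ is the profit that type $u$ loses from a marginal increase in $y$. Finally, set
$$M(x,y)=\int_{a(y)}^{t}\big[s(y)\omega'(u)-\alpha\omega(u)\big]f(u)\,du-L\bar s f(t). \tag{3}$$
The integral is the effect of raising $y$ on the types that continue to install it. The last term is the consumer surplus lost when the indifferent type drops to $x$. Integration by parts gives the equivalent form
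$$M(x,y)=\int_{a(y)}^{a(y)+L}\big[s(y)f(u)+\alpha F(u)-\bar sf(t)-\alpha F(t)\big]du. \tag{4}$$

**Lemma 2.** *The cutoff $t$ is strictly decreasing in both arguments. The function $\Gamma(x,\cdot)$ is continuous on $[x,\infty)$ and nonincreasing beyond $q^+$. At each $y\in(x,q^+)$ with $t(x,y)\notin\{\underline\theta,\bar\theta\}$, it has the continuous derivative $M(x,y)$.*

In particular, if $K<q^+$ and $\pi(K,\bar\theta)>0$, then $t(0,K)>\bar\theta$ and
$$G'(K)=\int_{a(K)}^{b(K)}\psi_K(u)\,du,\qquad \psi_K:=s(K)f-\alpha(1-F). \tag{5}$$

**Lemma 3.** *Suppose that $\theta_0=a(x)$ is interior to $\Theta$, that $f$ is differentiable at $\theta_0$, and that*
$$-s(x)\frac{f'(\theta_0)}{f(\theta_0)}+\frac{2s'(x)}{c''(x)-b'(x)}>\alpha .$$
*Then no floor $K\le x$ is optimal.*

## 4. Optimal Capacity Control

### 4.1 Which markets guarantee a floor

Zou (2026, Theorem 1) proves that a full-participation floor $K^*\in(\hat q,q^+]$ is optimal among piecewise smooth mechanisms if
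$$\rho\ge1\quad\text{and}\quad -s(\hat q)f'/f\le\alpha\ \text{ a.e.} \tag{FL}$$
We measure the decline of the density in the same units, but allow any bound $\delta$:
$$-s(q)\frac{f'(\theta)}{f(\theta)}\le\delta\quad\text{for a.e. }\theta\in\Theta\text{ and all }q\in[q^{LF}(\theta),q^c(\theta)]. \tag{D$_\delta$}$$

**Theorem 1.** *Fix a demand function $P$ satisfying Assumption 1.1, a weight $\alpha\in[0,1]$, and a number $\delta\ge0$. The following are equivalent.*

*(a) At every $q$ with $R'(q)>0$,*
$$\delta+2\big(1-\rho(q)\big)_+\le\alpha. \tag{PT}$$

*(b) In every economy with this $P$ and $\alpha$ that satisfies (D$_\delta$), a floor $K^*\in(\hat q,q^+]$ with full participation is optimal.*

*(c) In every such economy, some floor is optimal, possibly with exclusion.*

Under (FL), $s$ is nonincreasing, so (D$_\delta$) and (PT) hold with $\delta=\alpha$. Zou's theorem is therefore a special case.

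For an example outside (FL), take $P=A-Bq^\beta$ with $A,B>0$ and $0<\beta\le1$. Then $\rho=1/(1+\beta)<1$, and (PT) reads $\delta\le\alpha-2\beta/(1+\beta)$.

Setting $\delta=0$ isolates the role of demand.

**Corollary 1.** *A full-participation floor is optimal for every nondecreasing density and every capacity cost if and only if $\rho\ge1-\alpha/2$ wherever marginal revenue is positive. For $\alpha=1$, this says that $P$ is convex there.*

Zou's condition for idle capacity also carries over to the larger class.

**Corollary 2.** *Assume (PT) and (D$_\delta$) for some $\delta\ge0$, and let $\bar q=q^c(\bar\theta)$. If $s(\bar q)>\max\{c(\bar q)/\bar q,\ \alpha c'(\bar q)\}$, then $K^*>\bar q$, so a positive measure of types leaves capacity unused.*

**Why one inequality suffices.** Widening a gap makes the types at its upper end expand and makes the indifferent type contract. The firm loses either way. Consumers may gain if the expanding types are more numerous, which $\delta$ measures, or if later units carry more consumer surplus, which $1-\rho$ measures. Condition (PT) keeps these two gains below the weighted loss of profit. Exclusion is the same trade-off for a gap that starts at zero.

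The next result makes this reasoning exact. It needs only Assumption 1.

**Proposition 1.** *In any economy, the following are equivalent.*

*(i) $M(x,y)\le0$ whenever $0\le x<y<q^+$ and $\underline\theta<t(x,y)<\bar\theta$.*

*(ii) For every menu $\mathcal K$ and every $T\in(\underline\theta,\bar\theta]$, the floor $K\ge q^{LF}(T)$ defined by $\pi(K,T)=\max_{k\in\mathcal K}\pi(k,T)$ yields at least as much welfare as $\mathcal K$ from the types in $[\underline\theta,T]$.*

*Either statement implies that a full-participation floor $K^*\in(\hat q,q^+]$ is optimal.*

The main step in proving Theorem 1 is to establish (i) when the indifferent type leaves capacity idle. That step uses convexity of demand, which (PT) implies.

### 4.2 When a given floor is optimal

If (PT) fails, a floor can still be optimal for particular costs and densities. The next theorem decides this for a class of economies that admits every log-concave density.

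**Theorem 2.** *Suppose that $S$ is concave and $f/(1-F)$ is nondecreasing. A full-participation floor $K\in(\hat q,q^+]$ is optimal if and only if*
$$G(\min\{x,K\})+\Gamma(x,y)\le G(K)\quad\text{for all }0\le x\le y. \tag{T}$$

One would like such a test to hold in every economy, perhaps with more than two gaps. It does not.

**Proposition 2.** *For every $n\ge1$ there is an economy with concave $S$ and $\alpha=1$ in which a full-participation floor is at least as good as every menu with at most $n$ gaps, yet is not optimal.*

## 5. Extensions

### 5.1 Log-concave densities

It is natural to ask whether log-concavity could replace the density bound in (FL). It can for one family of demands only.

**Proposition 3.** *Fix $\alpha$ and a demand function with concave $S$. Some floor is optimal for every log-concave density and every capacity cost if and only if $P(q)=A-B\log q$ wherever $R'>0$, for constants $A$ and $B>0$.*

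The optimal floor in this result may exclude some types.

### 5.2 Linear demand at every welfare weight

For linear demand and $\alpha<1$, condition (PT) requires $\delta<0$, so the density must rise. The bound remains exact.

**Proposition 4.** *If $P(q)=A-Bq$, Theorem 1 holds for every real $\delta$. In particular, a full-participation floor is optimal whenever $Bq^{LF}(\theta)f'(\theta)\ge(1-\alpha)f(\theta)$ a.e.*

### 5.3 Random capacity

Our mechanisms, like Zou's, are deterministic. This restriction matters.

**Proposition 5.** *Let $P=1-q$ on $[0,1]$, $c(k)=k^2/100$, $\alpha=1$, and let $\theta$ be uniform on $[0,\frac12]$, so that Corollary 1 applies. Adding one lottery over capacities to the optimal floor strictly raises welfare, and leaves profit nonnegative in every realization.*

A verification that maximizes a Hamiltonian pointwise, as Zou's does, also bounds the value of lotteries. It therefore cannot prove Theorem 1.

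## 6. Conclusion

A single inequality in pass-through, the slope of the density, and the weight on profit determines when a capacity floor is guaranteed to be optimal. The same inequality makes exclusion unnecessary.

Two questions remain. For $\delta<0$, our proof shows that (PT) is necessary for every demand, but we have proved sufficiency only for linear demand. We also have not characterized the optimal random mechanism.

## Appendix A. Proofs of the Preliminary Results

**Proof of Lemma 1.** For $x<y$, the difference $\pi(y,\theta)-\pi(x,\theta)$ is nonincreasing in $\theta$. It is strictly decreasing wherever it exceeds $c(x)-c(y)<0$, so it vanishes at most once.

A type with $q^{LF}(\theta)\in\mathcal K$ chooses that capacity. By strict concavity, a type with $q^{LF}(\theta)\in(x_i,y_i)$ chooses the better endpoint, whatever the other gaps are. Each gap thus affects its own set of types and creates at most one tie. These sets are disjoint and realized welfare is bounded, so the effects add. ∎

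**Proof of Lemma 2.** The implicit function theorem applied to (2) gives
$$t_y=-\frac{L}{z-x}<0,\qquad t_x=-\frac{a(x)-t}{z-x}<0\quad(x>0). \tag{6}$$
Continuity of $\Gamma(x,\cdot)$ follows from dominated convergence, since almost every type has a unique best response.

If $y\ge q^+$, every type that installs $y$ already produces $q^c(\theta)$. Raising $y$ then weakly lowers each type's output and profit, so it weakly lowers $\Gamma$.

If $y<q^+$, welfare under the single gap is
$$\int_{\theta<t}w(\max\{y,q^{LF}(\theta)\},\theta)\,dF+\int_{\theta>t}w(\min\{x,q^{LF}(\theta)\},\theta)\,dF .$$
The function $w$ is locally Lipschitz in positive capacity. For $u>a(y)$ with $u\ne b(y)$, we have $w_k(y,u)=s(y)\omega'(u)-\alpha\omega(u)$. At the cutoff, $w(y,t)-w(x,t)=(z-x)\bar s$. Leibniz's rule and (6) now give (3). ∎

**Proof of Lemma 3.** Let $y\downarrow x$. Eventually $t<a(x)<b(y)$, so $z=y$ and $t$ is the mean of $a$ on $[x,y]$. Hence
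$$L=\tfrac12|a'(x)|(y-x)+o(y-x),\qquad s(y)-\bar s=\frac{s'(x)}{|a'(x)|}L+o(L).$$
Expanding (4) gives
$$M(x,y)=\frac{L^2f(\theta_0)}2\left[-s(x)\frac{f'(\theta_0)}{f(\theta_0)}+\frac{2s'(x)}{|a'(x)|}-\alpha\right]+o(L^2).$$
Thus $\Gamma(x,y)>0$ for $y$ slightly above $x$. By Lemma 1, opening this gap improves every floor $K\le x$. ∎

## Appendix B. Proof of Proposition 1

**(i) implies (ii).** Let $k_T=q^{LF}(T)$. Suppose that $y_0\ge\max\{x,k_T\}$ and $\pi(x,T)\ge\pi(y_0,T)$. For $y_0<y<q^+$ we then have $t(x,y)<T$. If $t>\underline\theta$, (i) gives $M\le0$. If $t<\underline\theta$, (3) gives $M=0$. By Lemma 2, $\Gamma(x,\cdot)$ is nonincreasing on $[y_0,\infty)$. Moving $y$ within this range does not affect types above $T$.

Taking $y_0=x$, we can therefore fill every gap with $x\ge k_T$ without lowering welfare on $[\underline\theta,T]$. There are then three cases.

- If $k_T\in\mathcal K$, then $K=k_T$.
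- If $k_T$ lies in a gap $(x,y)$ and type $T$ weakly prefers $y$, then $K=y$.
- If $k_T$ lies in a gap $(x,y)$ and type $T$ strictly prefers $x$, then $k_T<K<y$ and $\pi(K,T)=\pi(x,T)$. Taking $y_0=K$, we can shrink this gap to $(x,K)$.

The resulting menu contains $[K,\infty)$, and $K$ is a best response of type $T$. Each lower type chooses $\max\{K,q^{LF}(\theta)\}$, as it does under the floor.

**(ii) implies (i).** Suppose that $M(x,y)>0$ with $T=t(x,y)$ interior to $\Theta$. Below $T$, the floor $y$ induces the same choices as the single gap $(x,y)$. Widen that gap slightly at its upper end. Type $T$ still earns $\pi(x,T)=\pi(y,T)$, higher types are unaffected, and welfare strictly rises. Since $y>q^{LF}(T)$, this contradicts (ii).

**Existence and bounds.** Let $\bar K>\hat q$ solve $\pi(\bar K,\bar\theta)=0$. By (ii) with $T=\bar\theta$, every menu is weakly dominated by a floor in $[\hat q,\bar K]$. The continuous function $G$ attains its maximum on that interval, and by Lemma 2 some maximizer is at most $q^+$.

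For $K$ slightly above $\hat q$, the function $\psi_K$ is positive on $(a(K),\bar\theta)$ and zero above $\bar\theta$. Then (5) gives $G'(K)>0$, so $\hat q$ is not a maximizer. ∎

## Appendix C. Proof of Theorem 1 and Its Corollaries

Clearly (b) implies (c). Steps 1 and 2 show that (a) implies statement (i) of Proposition 1, and hence (b). Step 3 shows that (c) implies (a).

For Steps 1 and 2, put $\gamma=(\alpha-\delta)/2$. By (PT), $0\le\gamma\le\frac12$ and $\rho\ge1-\gamma$ on $(0,q^+)$. On that interval $P$ is therefore convex, and by (1) both $s+\gamma b$ and $s+\gamma a$ are nonincreasing. Fix $0\le x<y<q^+$ with $\underline\theta<t<\bar\theta$, and let $\Delta=(t-b(y))_+$.

**Step 1: A bound that does not involve the density.** We claim that
$$s(y)-\bar s\le\gamma(L+2\Delta). \tag{7}$$

If $\Delta=0$, then $z=y$ and $t$ is the mean of $a$ on $[x,y]$. Averaging $s+\gamma a$ gives $s(y)+\gamma a(y)\le\bar s+\gamma t$, which is (7).

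Now let $\Delta>0$. Then $z<y$, $L=c'(y)$, and $\Delta=b(z)-b(y)$. Define
$$E=\frac{R(z)-R(x)}{z-x}-b(z),\qquad N=P(z)-P(y).$$
Monotonicity of $s+\gamma b$ and the identity $s=P-b$ give
$$s(z)-\bar s\le\gamma E,\qquad s(y)-s(z)=\Delta-N\le\gamma\Delta. \tag{8}$$

We next show that $E\le L+N$. If $x>0$, convexity of $P$ gives
$$E=s(z)-x\,\frac{P(x)-P(z)}{z-x}\le s(z)+xP'(z)=s(z)\frac{z-x}{z}.$$
If $x=0$, the same bound holds with equality. By (2) and convexity of $c$,
$$(z-x)E=c(y)-c(x)\le(y-x)L .$$
Combining these facts with $(z-x)/(y-x)\le z/y$,
$$E-L\le E\,\frac{y-z}{y-x}\le s(z)\frac{y-z}{y}=\int_z^y\frac{zs(z)}{v^2}\,dv\le\int_z^y\frac{s(v)}{v}\,dv=N .$$
The last inequality holds because $vs(v)$ is increasing. Finally, (8) gives
$$s(y)-\bar s\le\Delta-N+\gamma(L+N)=\gamma L+\gamma\Delta+(1-\gamma)(\Delta-N)\le\gamma L+2\gamma\Delta .$$

**Step 2: Integrating against the density.** Write $a_0=a(y)$. On $[a_0,t]$, let $h(u)=s(y)$ for $u\le b(y)$ and $h(u)=s(q^c(u))$ for $u>b(y)$. Then $h$ is positive and Lipschitz, with $h(t)=s(z)$. By (1), $h'\ge-\gamma$ a.e.

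Let $\Phi=hf+\alpha F$. Integration by parts in (4) gives
$$-M(x,y)=\int_{(a_0,t]}\omega\,d\Phi-L\big(s(z)-\bar s\big)f(t). \tag{9}$$

Define a measure on $(a_0,t]$ by $d\nu=df+(\delta f/h)\,du$. For $u\in\Theta\cap[a_0,t]$, the quantity $\min\{y,q^c(u)\}$ lies in $[q^{LF}(u),q^c(u)]$. The only possible jump of $f$ on $(a_0,t]$ is upward, at $\underline\theta$. Hence (D$_\delta$) gives $d\nu\ge0$. Since $\delta\ge0$, we also have $d\nu\ge df$. Moreover,
$$d\Phi=h\,d\nu+(h'+2\gamma)f\,du .$$

Put $g(u)=\big(f(t)-\nu((u,t])\big)_+$. This function is nondecreasing and right-continuous, with
$$0\le g\le f,\qquad dg\le d\nu,\qquad g(t)=f(t).$$
As $h'+2\gamma\ge0$, Fubini's theorem yields
$$\int\omega\,d\Phi\ \ge\ \int\omega h\,dg+\int\omega(h'+2\gamma)g\,du\ =\ g(a_0)H(a_0)+\int_{(a_0,t]}H\,dg,$$
where
$$H(v)=\omega(v)h(v)+\int_v^t\omega(u)\big(h'(u)+2\gamma\big)du .$$
The weights on $H$ are nonnegative and sum to $f(t)$. By (9), it remains to show that $H\ge L(s(z)-\bar s)$ on $[a_0,t]$.

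On $[a_0+L,t]$ we have $H(v)=L[s(z)+2\gamma(t-v)]\ge Ls(z)$. On $[a_0,a_0+L]$,
$$H(v)=H(a_0)+(v-a_0)s(y)-\gamma(v-a_0)^2$$
is concave, so only the left endpoint remains to be checked. There, (7) gives
$$H(a_0)=L\big[\gamma L+s(z)-s(y)+2\gamma\Delta\big]\ge L\big(s(z)-\bar s\big).$$
Hence $M(x,y)\le0$.

**Step 3: Necessity.** This step is valid for every real $\delta$. Suppose that (PT) fails at a point $x$ with $b(x)>0$. By (1),
$$\sup_{C>0}\frac{s'(x)}{C-b'(x)}=(1-\rho(x))_+ .$$
We can therefore choose $C>0$ and $\eta\in\mathbb R$ such that
$$\eta s(x)<\delta,\qquad \eta s(x)+\frac{2s'(x)}{C-b'(x)}>\alpha .$$

Choose $\underline\theta$ strictly between $\max\{0,b(q_{\max}-)\}$ and $b(x)$. Set $c(0)=c'(0)=0$, and take $c''$ positive and continuous with $c''(x)=C$. Make $c'(x)=\int_0^xc''$ so small that $\theta_0=a(x)>\underline\theta$ and $\eta s<\delta$ on $[x,q^c(\theta_0)]$. Let $t_0=t(0,x)\in(\theta_0,a(0))$, and choose $\bar\theta\in(t_0,a(0))$.

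By continuity, $\eta s<\delta$ on $[q^{LF}(\theta),q^c(\theta)]$ for all $\theta$ in a neighborhood $U$ of $\theta_0$. Choose $\Lambda\ge|\eta|$ with $\Lambda s\ge|\delta|$ on $[\hat q,q^+]$. Take a smooth positive density whose logarithmic derivative equals $-\eta$ at $\theta_0$, is at least $-\eta$ on $U$, and is at least $\Lambda$ elsewhere. Assumption 1 and (D$_\delta$) hold. By raising $f'/f$ above $t_0$, we can also make $F(t_0)$ arbitrarily small.

Lemma 3 rules out every floor $K\le x$. A floor $K>x$ excludes all types above $t_0$, so its welfare is at most $F(t_0)[S(q^+)+R(q^+)]$. For small $F(t_0)$ this is less than $S(\hat q)$, a lower bound on laissez-faire welfare. Thus no floor is optimal. ∎

**The corollaries.** Corollary 1 is the case $\delta=0$.

For Corollary 2, note that $\pi(\bar q,\bar\theta)=\bar qs(\bar q)-c(\bar q)>0$. For $K\in(\hat q,\bar q]$, formula (3) becomes
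$$G'(K)=\int_{a(K)}^{\bar\theta}\big[s(K)+\alpha(a(K)-u)\big]f(u)\,du .$$
Since $\alpha\ge\gamma$, the function $s+\alpha a$ is nonincreasing. The bracket is therefore at least $s(\bar q)-\alpha c'(\bar q)>0$. Hence $G'>0$ on $(\hat q,\bar q]$, and $K^*>\bar q$. ∎

## Appendix D. Proof of Theorem 2

Call a function $\psi$ on an interval *single crossing* if $\psi(u)\ge0$ implies $\psi(u')\ge0$ for all $u'>u$.

**Lemma D.1.** *Suppose that $\psi$ is single crossing, $u_1<u_2$, and $\int_{u_1}^{u_2}\psi\ge0$. Then $\int_{v_1}^{v_2}\psi\ge0$ whenever $v_1\ge u_1$ and $v_2\ge\max\{v_1,u_2\}$.*

*Proof.* The hypotheses give $\psi\ge0$ from $u_2$ onward. If $\psi(v_1)\ge0$, the claim is immediate. Otherwise $\psi<0$ on $[u_1,v_1]$, so $\int_{v_1}^{v_2}\psi\ge\int_{u_1}^{u_2}\psi$. ∎

By Lemma 1, the left side of (T) is the value of a menu relative to laissez-faire. Hence (T) is necessary.

Conversely, assume (T). Taking $x=y<K$ gives $G(x)\le G(K)$. By (5) and continuity, $\int_{a(K)}^{b(K)}\psi_K\ge0$. The monotone hazard rate makes $\psi_K$ single crossing on $\mathbb R$. Concavity of $S$ gives $\psi_v\ge\psi_K$ for $v\le K$. Lemma D.1 therefore implies
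$$\int_u^{\max\{u,b(v)\}}\psi_v\ge0\quad\text{for }0<v\le K\text{ and }u\ge a(K). \tag{10}$$
Taking $u=a(v)$ shows that $G$ is nondecreasing on $[0,K]$.

Let $0<x<y\le K$. Adding the capacity $x$ to the floor $y$ moves exactly the types above $t=t(x,y)$ from $y$ to $x$. For such a type, (2) gives
$$w(y,\theta)-w(x,\theta)=\int_x^y\Big[s(v)\mathbf 1\{\theta<b(v)\}-\alpha\int_t^\theta\mathbf 1\{u<b(v)\}\,du\Big]dv .$$
Integrating over $\theta>t$, and using (10) with $t>a(K)$,
$$G(y)-G(x)-\Gamma(x,y)=\int_x^y\int_t^{\max\{t,b(v)\}}\psi_v(u)\,du\,dv\ge0 .$$
Thus $\Gamma(x,y)\le G(y)-G(x)$, and this also holds for $x=0$. Since $G$ is nondecreasing, any disjoint gaps in $[0,k]$, with $k\le K$, have total value at most $G(k)$.

Now take any menu. By (T), its gaps in $[K,\infty)$ have nonpositive value. If the menu contains $K$, the other gaps contribute at most $G(K)$. If $K$ lies in a gap $(x,y)$, the other gaps, including that one, contribute at most $G(x)+\Gamma(x,y)\le G(K)$. Lemma 1 completes the proof. ∎

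## Appendix E. Proof of Proposition 2

We construct an economy with many small gaps, each worth order $\varepsilon^3$. Using any of them entails a loss of order $\varepsilon^{5/2}$.

Let $m$ be a large integer, and put
$$\varepsilon=\frac1{4m},\qquad \lambda=\varepsilon^{5/2},\qquad \sigma(u)=\frac14+\frac{u_+^2}{100},\qquad \Theta=[0,1],\qquad \alpha=1 .$$

**Step 1: Demand and capacity cost.** Define
$$s(v)=\sigma(4-v)+\lambda(4-v)_+^2,\qquad P(q)=A-\int_1^q\frac{s(v)}v\,dv .$$
Then $s$ is $C^1$ and nonincreasing, and $0<(vs)'<\frac12$ for small $\varepsilon$. Thus $S$ is concave, $R''<0$, and $b(0+)=\infty$.

For $v\ge1$, set $c'(v)=b(v)-(4-v)$. Then $c''=1-(vs)'/v>0$ and $a(v)=4-v$ there. On $[0,1]$, let $c''$ equal $c''(1)$. The function $a$ does not depend on $A$.

Choose $\bar k>5$ with $\int_0^{\bar k}a<0$. Next choose $A$ so large that $c'(0)>0$ and $b(\bar k)>1$, and then $q_{\max}$ with $b(q_{\max})<0$. Capacities above $\bar k$ are unprofitable, and all types fully use every smaller capacity.

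**Step 2: The distribution.** Take a smooth function $\mu_0\le\sigma$ on $[0,1]$ that is positive on $[0,1)$, satisfies $\mu_0'>-1$, equals $\sigma$ on $[0,\frac12]$, and equals $(1-u)/2$ near $1$. With $I=[\frac14,\frac12]$, define
$$\mu(u)=\mu_0(u)+\varepsilon^2\sin^3(2\pi u/\varepsilon)\mathbf 1_I(u),\qquad \bar F(u)=\frac{\mu(0)}{\mu(u)}\exp\Big(-\int_0^u\frac1\mu\Big).$$
For small $\varepsilon$, the distribution $F=1-\bar F$ has the positive $C^1$ density $\bar F(1+\mu')/\mu$, which is constant near $1$. Also, $\bar F(\frac12)$ is bounded away from zero as $\varepsilon\to0$.

Since $(\mu\bar F)'=-\bar F$, we have $\mathbb E(\theta-u)_+=\bar F(u)\mu(u)$. This extends to all real $u$ if we set $\mu(u)=\frac14-u$ for $u\le0$ and $\mu(u)=0$ for $u\ge1$.

**Step 3: Welfare.** Given a menu, let $\tau(v)=a(v)$ on the menu, and on each gap let $\tau$ be the mean of $a$ over that gap. Then $\tau$ is nonincreasing, and almost every type $\theta$ installs exactly the units $v$ with $\tau(v)>\theta$. Using $\int_0^{\bar k}\tau=\int_0^{\bar k}a$,
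$$J=\int_0^{\bar k}\big[sF(\tau)+\mathbb E(\tau-\theta)_+\big]dv=\text{constant}+\int_0^{\bar k}\bar F(\tau)\big[\mu(\tau)-s(v)\big]dv .$$
The floor $4$ has $\tau>1$ on $(0,4)$. It therefore has full participation, and its last integrand is $(v-4)_+$. The gain of any menu over this floor is $X-\lambda Y$, where
$$X=\int_0^{\bar k}\Big\{\bar F(\tau)\big[\mu(\tau)-\sigma(4-v)\big]-(v-4)_+\Big\}dv,\qquad Y=\int_0^4\bar F(\tau)(4-v)^2dv\in[0,22].$$

**Step 4: Menus with at most $n$ gaps.** We bound the contribution to $X$ of each gap $(x,y)$ and of each interval of the menu.

- A gap with $\tau\ge1$ contributes at most zero.
- A gap with $\tau\le0$ contributes at most $\int_x^y[-a-(v-4)_+]\le0$.
- A gap with $0<\tau<1$ and $y\ge5$ has $x<4$. It contributes at most $y/50-(y-4)^2/2<0$.
- A gap with $0<\tau<1$ and $y<5$ has $x>1$, since otherwise $\tau\ge1$. By Jensen's inequality it contributes at most zero unless $\tau\in I$. If $\tau\in I$ and $\ell=y-x$, the mean of $\sigma(4-v)$ is at least $\sigma(\tau)+\ell^2/2400$. The contribution is then at most $\ell(\varepsilon^2-\ell^2/2400)_+\le50\varepsilon^3$.
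- On an interval of the menu, the integrand is nonpositive where $\tau\notin I$. The remaining part is $\varepsilon^2\int\bar F(u)\sin^3(2\pi u/\varepsilon)\,du$ over a subinterval of $I$. By the second mean value theorem, its absolute value is at most $\varepsilon^3$.

If $\tau$ never takes a value in $I$, then $X\le0$. Otherwise $X\le51(n+1)\varepsilon^3$. In that case monotonicity gives $\tau\le\frac12$ on $(\frac{15}4,4)$, so $Y\ge\bar F(\frac12)/192$. In both cases $X-\lambda Y\le0$ for small $\varepsilon$.

**Step 5: A better menu.** Start from the floor $\frac72$. Open $m-1$ adjacent gaps of length $\varepsilon$, centered at $4-(j+\frac14)\varepsilon$ for $j=m+1,\dots,2m-1$. Each contributes
$$\bar F(\tau)\,\varepsilon\big(\varepsilon^2-\varepsilon^2/1200\big)\ge\tfrac12\bar F(\tfrac12)\varepsilon^3$$
to $X$. Everything else contributes at least $-2\varepsilon^3$. Hence $X$ is bounded below by a positive multiple of $\varepsilon^2$, while $\lambda Y\le22\varepsilon^{5/2}$. For small $\varepsilon$, this menu strictly beats the floor. ∎

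## Appendix F. Proofs for the Extensions

### F.1 Proof of Proposition 3

The stated form of demand means that $s$ is constant where $b>0$.

**Sufficiency.** Let $s=B$ and $\Phi=Bf+\alpha F$. On $\Theta$, log-concavity makes $\Phi'=f(Bf'/f+\alpha)$ change sign at most once, from positive to negative. Outside $\Theta$, $\Phi$ is locally constant, with an upward jump at $\underline\theta$ and a downward jump at $\bar\theta$. Thus $\Phi$ is quasiconcave on $\mathbb R$. By (4), $M(x,y)=m(y,t(x,y))$, where
$$m(y,t)=\int_{a(y)}^{\min\{t,b(y)\}}\big[\Phi(u)-\Phi(t)\big]du .$$

If $m(y,t)>0$, then $\Phi(u)>\Phi(t)$ for some $u<t$, so $\Phi$ is nonincreasing on $[t,\infty)$. It follows that $m(y,t')\ge m(y,t)$ for all $t'\ge t$. Since $t(x,y)\le t(0,y)$, we obtain $M(x,y)\le M(0,y)_+$.

Next suppose that $M(0,y)>0$ and $y'<y$, and let $t'=t(0,y')$. The preceding observation gives $m(y,t')>0$. The function $\Phi-\Phi(t')$ is single crossing on $(-\infty,t']$, so Lemma D.1 gives $M(0,y')=m(y',t')\ge0$.

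Let $K=\sup\{y<q^+:M(0,y)>0\}$. By Lemma 2, the gaps of any menu satisfy
$$\sum_i\Gamma(x_i,y_i)\le\int_0^{q^+}M(0,y)_+\,dy=G(K).$$
By Lemma 1, the floor $K$ is optimal.

**Necessity.** Suppose that $s$ is not constant where $b>0$. Choose $x$ with $b(x)>0$ and $s(x)<s(0+)$. Concavity of $S$ implies $b(0+)=P(0+)=\infty$. Choose $\underline\theta$ as in Step 3 of Appendix C, and $c_0>0$ with $b(x)-2c_0>\underline\theta$.

Consider capacity costs with $c'(0)=c_0$ and $c'(x)\le2c_0$. By (2), $t(0,x)$ is bounded above over this class. Fix $\bar\theta$ above that bound. Then $a(x)$ is interior to $\Theta$, and $t(0,y)<\bar\theta$ for $y\in[x,q^+]$. For the gap $(0,y)$,
$$\bar s-s(y)\ge S(y)/y-s(y)\ge e_0>0,$$
where $e_0$ is independent of $c$ and of $y\in[x,q^+]$.

Take $f\propto e^{-\eta\theta}$ with $\eta=(\alpha+\varepsilon)/s(x)$. For $y\ge x$, we have $(s(y)f+\alpha F)'\ge-\varepsilon f$ on $\Theta$. When $t\in\Theta$, formula (4) therefore gives
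$$M(0,y)\le L\big(\varepsilon-e_0\min_\Theta f\big),$$
which is negative for small $\varepsilon>0$. When $t<\underline\theta$, $M(0,y)=0$. Thus no floor above $x$ beats the floor $x$.

Finally, choose $c$ in the class with $c''(x)$ so large that Lemma 3 applies. Then no floor is optimal. ∎

### F.2 Proof of Proposition 4

Here $\rho=\frac12$, so (PT) reads $\delta\le\alpha-1$. Necessity was proved for all real $\delta$ in Appendix C. For sufficiency, we verify statement (i) of Proposition 1 under $Bq^{LF}f'\ge(1-\alpha)f$.

Fix $y$, and use (6) to regard $x$, $z$, $\bar s=B(x+z)/2$, and $M$ as functions of $t$. By (3), the limit of $M$ as $t\downarrow\max\{a(y),\underline\theta\}$ is nonpositive. Let $k=q^{LF}(t)\in(x,z)$. For almost every larger $t$ in the relevant range,
$$\frac{dM}{dt}\le\omega f\Big[Z-\alpha-(1-\alpha)\frac{x+z}{2k}\Big],\qquad Z:=(By-\bar s)\frac{\omega'}{\omega}-\frac B2z'-\frac B2x' .$$
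It suffices to show that $Z\le\min\{1,(x+z)/(2k)\}$. Put $r=\max\{k-x,(z-x)/2\}\le z-x$.

Since $a'\le-2B$, we have $a(x)-t\ge2B(k-x)$. Equation (2) gives
$$(z-x)\big[b(x)-t-B(z-x)\big]=c(y)-c(x)\ge(z-x)c'(x),$$
so also $a(x)-t\ge B(z-x)$. By (6), $-\frac B2x'\le(z-x)/(4r)$.

The sum of the first two terms of $Z$ obeys the same bound. If $t>b(y)$, that sum equals $\frac14$. If $t<b(y)$, it equals $B(y-x)/(2\omega)$ and $z=y$, so we need $\omega\ge2Br$. In this case $t$ is the mean of $a$ on $[x,y]$, which gives $\omega\ge B(y-x)$. It also gives
$$B(k-x)^2\le\int_x^k(a-t)=\int_k^y(t-a)\le(y-k)\omega-B(y-k)^2,$$
and hence $\omega\ge2B(k-x)$.

Thus $Z\le(z-x)/(2r)$. If $k\le(x+z)/2$, this bound equals $1\le(x+z)/(2k)$. Otherwise it equals
$$\frac{(x+z)/2-x}{k-x}\le\frac{x+z}{2k}<1. \qquad∎$$

### F.3 Proof of Proposition 5

Here $q^+=\frac12$, $a(K)=1-2.02K$, and every floor $K\le\frac12$ has full participation. On $\Theta$, $\psi_K(u)=2K+2u-1$. For $\hat q<K\le0.49$, we have $a(K)>0$ and $\psi_K\ge1-2.04K>0$ on $[a(K),\frac12]$. By (5), the optimal floor satisfies $0.49\le K^*\le0.5$.

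Add a lottery that assigns capacity $0$ with probability $p$ and capacity $0.45=q^c(0.1)$ otherwise. Choose $p\in(0,1)$ so that
$$(1-p)\pi(0.45,0.1)=\pi(K^*,0.1).$$
Both realizations give every type nonnegative profit.

For every type, $\pi(0.45,\theta)-\pi(K^*,\theta)\le c(K^*)-c(0.45)$, with equality when $\theta\ge0.1$. The gain from taking the lottery instead of $K^*$ is therefore at most $p[\pi(K^*,0.1)-\pi(K^*,\theta)]$, again with equality when $\theta\ge0.1$. So exactly the types above $0.1$ strictly prefer the lottery.

Write $q=(1-\theta)/2$. Each such type gains $p(0.45^2-q^2)$, while consumers lose $pq^2/2$. Expected welfare changes by
$$4p\int_{0.25}^{0.45}\Big(0.45^2-\frac32q^2\Big)dq=0.011\,p>0. \qquad∎$$
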